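\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Sedm}{\mathbb{S}^{d-1}}
\newcommand{\vol}{{\rm vol}_d}

\title{On a short proof of Bezdek's contact number bound\\ for locally separable sphere packings\footnote{2020 Mathematics Subject Classification: 52C17, 52A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A packing of balls is totally separable if every pair of its members can be separated by a hyperplane cutting into none of the balls, and it is locally separable if the subpacking formed by any one ball and its touching neighbours has this property. Bezdek (Mathematika 67, 2021) bounded the number of touching pairs in a locally separable packing of $n$ unit balls in Euclidean $d$-space, $d\geq 3$, by means of B\"or\"oczky's density theorem for spherical cap packings. We give a short proof of the stronger bound $dn-\sqrt{d/2}\,n^{(d-1)/d}$. Apart from linear algebra and the Cauchy--Schwarz inequality, the proof needs only Urysohn's inequality between volume and mean width.
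\end{abstract}

\section{Introduction}

We work in Euclidean $d$-space $\Ee^d$ and write $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\vol(\cdot)$ for inner product, norm and volume. The closed unit ball about the origin is $\B^d$, its boundary is $\Sedm$, and $\omega_d:=\vol(\B^d)$. A family $\mathcal P=\{\ccc_i+\B^d \mid 1\leq i\leq n\}$ is a {\it packing} if its centers are at mutual distances at least $2$. Joining $i$ to $j$ whenever $\|\ccc_i-\ccc_j\|=2$ produces the {\it contact graph} $G_c(\mathcal P)$, and the {\it contact number} $c(\mathcal P)$ counts its edges. The problem of maximizing $c(\mathcal P)$ for given $n$ and $d$ is surveyed in \cite{BeKh}.

Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FeFe}, one says that $\mathcal P$ is {\it totally separable}, or a {\it TS-packing}, if each pair of its balls admits a separating hyperplane that avoids the interiors of all the balls. Bezdek, Szalkai and Szalkai \cite{BeSzSz} showed that such packings satisfy $c(\mathcal P)\leq 3n-1.346n^{2/3}$ for $d=3$ and $c(\mathcal P)\leq dn-\frac12 d^{-\frac{d-1}{2}}n^{\frac{d-1}{d}}$ for $d\geq 4$. Bezdek \cite{Be21} then considered the wider class of {\it locally separable} packings, or {\it LS-packings}, in which total separability is required only of the subpackings consisting of one ball and the balls touching it. (See \cite{BeLa} for an account of both classes.) His main theorem bounds the contact numbers of LS-packings for all $d\geq 3$. The purpose of this note is to obtain that theorem in a simpler way, through the following estimate.

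\begin{theorem}\label{main}
Every LS-packing $\mathcal P$ of $n>1$ unit balls in $\Ee^d$, $d\geq 3$, satisfies
\begin{equation}\label{new-bound}
c(\mathcal P)\leq \left\lfloor dn-\sqrt{\frac d2}\;n^{\frac{d-1}{d}}\right\rfloor .
\end{equation}
\end{theorem}

Bezdek's bound involves a local density. In a finite or infinite packing of unit balls, the Voronoi cell $\mathbf V_i$ consists of the points for which $\ccc_i$ is a nearest center. Put
\[
\hat\delta_d:=\sup\frac{\omega_d}{\vol\big(\mathbf V_i\cap(\ccc_i+\sqrt d\,\B^d)\big)},
\]
the supremum being taken over all members of all unit ball packings in $\Ee^d$. Comparing coefficients, we recover the main theorem of \cite{Be21} in full.

\begin{corollary}[Bezdek \cite{Be21}]\label{Bezdek}
Every LS-packing $\mathcal P$ of $n>1$ unit balls in $\Ee^d$, $d\geq 3$, satisfies
\begin{equation}\label{old-bound}
c(\mathcal P)\leq \left\lfloor dn-\left(d^{-\frac{d-3}{2}}\hat\delta_d^{-\frac{d-1}{d}}\right)n^{\frac{d-1}{d}}\right\rfloor .
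\end{equation}
\end{corollary}

\begin{remark}
The only earlier proof of (\ref{old-bound}) that we know of is the original one. It enlarges the balls to radius $\sqrt d$ and estimates the surface volume of their union, from below by the isoperimetric inequality and from above through packings of spherical caps. The upper estimate rests on B\"or\"oczky's theorem \cite{Bo} on the density of a cap in its truncated spherical Voronoi cell, combined with a limiting argument. Our proof uses no upper bound on densities and no surface volumes. It covers a single unit ball by convex sets indexed by the vertices of the contact graph, and bounds their mean widths by a direct computation.
\end{remark}

\begin{remark}
The idea of obtaining such a covering from the solution of a Poisson equation comes from Cabr\'e's proof \cite{Ca} of the isoperimetric inequality. Hamamuki \cite{Ha} carried it over to rectangular lattices, and Petrache and G\'omez \cite{PeGo} to more general geometric graphs. Those two papers study subsets of a given ambient graph and impose boundary conditions on the edges leaving the subset. An LS-packing comes with no ambient graph, so its missing contacts have no directions. The ingredient added here is Lemma~\ref{local}, which needs to know only how many contacts are missing. Its proof begins with the usual computation behind Bessel's inequality, and its assertion $k\leq 2d$ is a classical result of Davenport and Haj\'os \cite{DaHa} and Rankin \cite{Ra}, which we obtain along the way.
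\end{remark}

\begin{remark}\label{size}
As $d\to\infty$, the coefficient of $n^{\frac{d-1}{d}}$ in (\ref{old-bound}) tends to $0$ exponentially (see Section~\ref{comparison}), while that in (\ref{new-bound}) tends to infinity. No coefficient larger than $d$ is possible, since a cubic array of $n=N^d$ balls has $dn-dn^{\frac{d-1}{d}}$ contacts. For TS-packings in $\Ee^3$ the bound of \cite{BeSzSz} remains better than (\ref{new-bound}). The separate planar results of \cite{Be21} are not treated here.
\end{remark}

Section~\ref{proof} contains the proof of Theorem~\ref{main}, and Section~\ref{comparison} the comparison of the two coefficients.

\section{Proof of Theorem~\ref{main}}\label{proof}

All integrals below are over $\x\in\Sedm$ with respect to the rotation invariant probability measure $\sigma$. For a convex body $\K\subset\Ee^d$ with support function $h_{\K}(\x):=\max_{\p\in\K}\langle\p,\x\rangle$, Urysohn's inequality (see \cite[Section 7.2]{Sch}) states that
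\begin{equation}\label{Urysohn}
\left(\frac{\vol(\K)}{\omega_d}\right)^{\frac1d}\leq\int h_{\K}(\x)\,d\sigma .
\end{equation}
Write $t_+:=\max\{t,0\}$. By symmetry, the number $\mu:=\int\langle\x,\uu\rangle_+\,d\sigma>0$ is the same for all $\uu\in\Sedm$, and
\begin{equation}\label{moment}
\int\langle\x,\uu\rangle_+^2\,d\sigma=\frac12\int\langle\x,\uu\rangle^2\,d\sigma=\frac1{2d}.
\end{equation}

\begin{lemma}\label{local}
Let $\uu_1,\dots,\uu_k\in\Sedm$, $k\geq 0$, have pairwise non-positive inner products. Then $k\leq 2d$. Moreover, if $a_1,\dots,a_k$ are real numbers and the set $\K:=\{\p\in\B^d\mid\langle\p,\uu_j\rangle\leq a_j\ \text{for all}\ j\}$ has positive volume, then
\begin{equation}\label{local-bound}
\left(\frac{\vol(\K)}{\omega_d}\right)^{\frac1d}\leq\mu\sum_{j=1}^k a_j+\sqrt{1-\frac{k}{2d}}\ .
\end{equation}
\end{lemma}

\begin{proof}
For $\x\in\Sedm$ put $t_j:=\langle\x,\uu_j\rangle_+$ and $\y:=\sum_j t_j\uu_j$. We have $\langle\x,\y\rangle=\sum_j t_j^2$, and $\|\y\|^2\leq\sum_j t_j^2$ because all mixed terms are non-positive. Thus $\|\x-\y\|^2\leq 1-\sum_j t_j^2$, and (\ref{moment}) gives
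\begin{equation}\label{error}
\int\|\x-\y\|^2\,d\sigma\leq 1-\frac{k}{2d}.
\end{equation}
In particular, $k\leq 2d$. Next, $\langle\p,\x\rangle=\sum_j t_j\langle\p,\uu_j\rangle+\langle\p,\x-\y\rangle$ for every $\p\in\K$. Since $t_j\geq 0$ and $\|\p\|\leq 1$, it follows that
\[
h_{\K}(\x)\leq\sum_j t_ja_j+\|\x-\y\| .
\]
The sum on the right has integral $\mu\sum_j a_j$. By (\ref{error}) and the Cauchy--Schwarz inequality, the last term has integral at most $\sqrt{1-k/(2d)}$. Now (\ref{Urysohn}) gives (\ref{local-bound}).
\end{proof}

Let $\mathcal P=\{\ccc_i+\B^d\mid 1\leq i\leq n\}$ be an LS-packing. Denote by $T_i$ the set of neighbours of $i$ in $G_c(\mathcal P)$ and by $k_i$ their number, and set $\uu_{ij}:=\frac12(\ccc_j-\ccc_i)\in\Sedm$ for $j\in T_i$. As in \cite{Be21}, separability enters only through the fact that
\[
\langle\uu_{ij},\uu_{il}\rangle\leq 0\qquad\text{for distinct } j,l\in T_i .
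\]
Indeed, the only hyperplane separating the balls about $\ccc_i$ and $\ccc_j$ is $\{\x\mid\langle\x-\ccc_i,\uu_{ij}\rangle=1\}$. Its distance $|2\langle\uu_{ij},\uu_{il}\rangle-1|$ from $\ccc_l$ must therefore be at least $1$, which proves the claim because $\langle\uu_{ij},\uu_{il}\rangle<1$. So Lemma~\ref{local} applies at every vertex. In particular, $k_i\leq 2d$, and we may define
\[
\varepsilon_i:=\sqrt{1-\frac{k_i}{2d}}\ .
\]

Let $I$ be the vertex set of a connected component of $G_c(\mathcal P)$, and let $\varepsilon$ be the average of the $\varepsilon_i$ over $i\in I$. We show that $\varepsilon\geq n^{-1/d}$. Consider the Laplacian $L\colon\mathbb R^I\to\mathbb R^I$ given by $(Lf)_i:=\sum_{j\in T_i}(f_j-f_i)$. It is symmetric, and $-\langle Lf,f\rangle$ is the sum of $(f_j-f_i)^2$ over the edges of the component. Hence its kernel consists of the constant vectors, and its image consists of all vectors with coordinate sum zero. We can therefore choose $f\in\mathbb R^I$ with
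\begin{equation}\label{Poisson}
\mu\sum_{j\in T_i}(f_j-f_i)+\varepsilon_i=\varepsilon\qquad\text{for all } i\in I .
\end{equation}
The sets
\[
\K_i:=\{\p\in\B^d\mid\langle\p,\uu_{ij}\rangle\leq f_j-f_i\ \text{for all}\ j\in T_i\},\qquad i\in I,
\]
cover $\B^d$, since a point $\p\in\B^d$ belongs to $\K_i$ whenever $i\in I$ minimizes $f_i-\frac12\langle\p,\ccc_i\rangle$. There are at most $n$ of these sets, so one of them has volume at least $\omega_d/n$. For that set, (\ref{local-bound}) and (\ref{Poisson}) give $n^{-1/d}\leq\varepsilon$, as claimed.

Thus the $\varepsilon_i$ have average at least $n^{-1/d}$ on every component, and hence on the whole graph. Since a non-negative integer is at least as large as its square root,
\[
n^{\frac{d-1}{d}}\leq\sum_{i=1}^n\varepsilon_i=\sum_{i=1}^n\frac{\sqrt{2d-k_i}}{\sqrt{2d}}\leq\sum_{i=1}^n\frac{2d-k_i}{\sqrt{2d}}=\sqrt{\frac2d}\,\big(dn-c(\mathcal P)\big).
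\]
As $c(\mathcal P)$ is an integer, this proves Theorem~\ref{main}.\qed

\section{Proof of Corollary~\ref{Bezdek}}\label{comparison}

By Theorem~\ref{main}, it is enough to check that $d^{-\frac{d-3}{2}}\hat\delta_d^{-\frac{d-1}{d}}<\sqrt{d/2}$, that is,
\begin{equation}\label{constants}
\hat\delta_d^{-\frac{d-1}{d}}<s_d:=\frac{d^{\frac{d-2}{2}}}{\sqrt2}.
\end{equation}
Since $\hat\delta_d$ is a supremum, one example of a packing suffices. Take the lattice $D_d$ of integer vectors with even coordinate sum, and dilate it by $\sqrt2$. The result has minimum distance $2$ and determinant $2^{\frac d2+1}$. The unit balls about its points form a packing whose Voronoi cells have volume $2^{\frac d2+1}$, and so
\[
1\leq\hat\delta_d^{-1}\leq r_d:=\frac{2^{\frac d2+1}}{\omega_d}.
\]

For $d=3$ we have $r_3=\sqrt{18}/\pi$ and $s_3=\sqrt{3/2}$. On taking sixth powers, the inequality $r_3^{2/3}<s_3$ becomes $96<\pi^4=97.4\ldots$, and (\ref{constants}) follows.

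For $d\geq4$ we even have $r_d<s_d$. Indeed, $r_4=16/\pi^2<2<s_4$ and $r_5=15\sqrt2/\pi^2<3<s_5$, while $\omega_{d+2}=\frac{2\pi}{d+2}\,\omega_d$ gives
\[
\frac{r_{d+2}}{r_d}=\frac{d+2}{\pi}<d+2<\frac{s_{d+2}}{s_d}.
\]
This also shows that $r_d/s_d=O(\pi^{-d/2})$, which gives the decay mentioned in Remark~\ref{size}. Hence (\ref{constants}) holds for all $d\geq 3$, and Corollary~\ref{Bezdek} is proved.\qed

\end{document}
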